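# Localization from local distances at the information-theoretic limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the recovery of $n$ points in $\mathbb R^d$ from noisy distances along the edges of a random geometric graph. Under Gaussian noise, we give a polynomial-time estimator that asymptotically attains the Cramér–Rao bound, constant included. Errors do not accumulate across the network: up to a constant factor, each point is located as accurately as if all the others were known. This holds at logarithmic degree, even with noise comparable to the measurements. The estimator adds imaginary noise to the data and solves the least-squares equations over $\mathbb C$. We also prove a hitting-time form of the Javanmard–Montanari rigidity conjecture, and show that one semidefinite program attains the optimal rate under adversarial noise.

## 1. Introduction

Fix $d\ge2$. Let $p_1,\dots,p_n$ be independent and uniform in $\Omega=[-\frac12,\frac12]^d$, and let $G=G(r)$ join the pairs at distance at most $r$. Put $k=nr^d$, the order of the degree. For each edge we observe a noisy squared length $Y_{ij}$. The task is to recover the points up to an isometry.

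Throughout, $c,C>0$ depend only on $d$ and may change from line to line, and $n$ is large. "W.h.p." means with probability tending to one, and $\omega$ is the volume of the unit ball.

### 1.1 Previous results

**Noisy distances.** Javanmard and Montanari [9] considered errors bounded by $\Delta$, with $r\ge10\sqrt d(\log n/n)^{1/d}$. They bounded the worst-case error of a trace-minimizing semidefinite program (SDP) above by $Ck^5\Delta/r^4$ and below by $c\min(\Delta/r^4,1)$. They noted the barrier $c\Delta/r^2$ for general algorithms, suggested that the factor $k^5$ is unnecessary, and posed the problem of stochastic noise.

Bounds based on shortest paths [2, 11] contain a discretization error that persists at $\Delta=0$. The stability bounds for lateration and least squares in [3] have constants that grow exponentially with the number of lateration steps. For stochastic noise the Cramér–Rao bound is the standard benchmark [12], but I know of no estimator proved to attain even its order as $r\to0$.

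**Exact distances.** Efficient recovery is known for $r\ge C(\log n/n)^{1/d}$, with non-sharp constants [4, 9, 14]. Javanmard and Montanari conjectured a sharp constant for global rigidity. That first-order statement follows from Penrose's connectivity theorems [13] and the global rigidity of $d(d+1)$-connected graphs, proved by Jackson and Jordán [8] for $d=2$ and by Villányi [17] in general. This argument gives neither the exact hitting time nor an algorithm. The hitting time is known for Erdős–Rényi graphs [10].

### 1.2 New results

**Gaussian noise.** Let $Y_{ij}=|x_i-x_j|^2+\sigma Z_{ij}$ on the edges of $G$, with independent standard Gaussian $Z_{ij}$. Set
$$s=\frac{\sigma}{r\sqrt k},\qquad \eta=\frac{s\sqrt{\log n}}{r},\qquad \mathcal X=\{x:\max_i|x_i-p_i|\le\sqrt\eta\,r\}.$$
Here $s$ is the accuracy with which the measurements locate one point when all the others are known. The geometry of [9] is the case $x=p$. To formulate optimality, we treat $G$ as a fixed design and allow any $x\in\mathcal X$.

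Let $|u|_2=(n^{-1}\sum_i|u_i|^2)^{1/2}$. With $g$ ranging over isometries, define
$$D_2(\hat x,x)=\min_g|\hat x-gx|_2,\qquad D_\infty(\hat x,x)=\min_g\max_i|\hat x_i-gx_i|.$$
Let $(J_xu)_{ij}=2(x_i-x_j)\cdot(u_i-u_j)$. The Cramér–Rao bound modulo isometries is
$$\mathrm{CR}(x)=\frac{\sigma^2}{n}\operatorname{Tr}(J_x^TJ_x)^+.$$

**Theorem 1.** *There is a randomized polynomial-time estimator $\hat x$, with input $(G,Y,r,\sigma)$, with the following property. Suppose $k\ge C\log n$, $r\le c$ and $0<\eta\le c$. Then w.h.p. over $p$ we have $\mathrm{CR}(p)\asymp s^2$, and:*

*(a) For every $x\in\mathcal X$ there is an event $\mathcal E$ of probability at least $1-n^{-10}$ such that*
$$\mathbb E[D_2(\hat x,x)^2;\mathcal E]\le(1+C\sqrt\eta)\,\mathrm{CR}(p),\qquad D_\infty(\hat x,x)\le Cs\sqrt{\log n}\ \text{ on }\mathcal E .$$

*(b) Every estimator, even one that knows $p$, satisfies*
$$\sup_{x\in\mathcal X}\mathbb ED_2^2\ge(1-C\sqrt\eta)\,\mathrm{CR}(p),\qquad \sup_{x\in\mathcal X}\mathbb ED_\infty\ge cs\sqrt{\log n}.$$

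For example, take $k=C\log n$ and $\sigma=r^2$, so that the noise is as large as the largest squared edge length. Every point is still located to within $O((\log n/n)^{1/d})$. The bound of [9] is informative only for noise below $r^4/k^5$.

More noise cannot help. So by (b), the condition $\eta\le c$ covers every noise level at which the measurements locate all points to within a small fraction of $r$.

**Exact distances.** Let $\tau_m$ be the least $r$ for which $G(r)$ has minimum degree at least $m$. A framework is *globally rigid* if its edge lengths determine it up to isometry in $\mathbb R^d$. It is *universally rigid* if they do so in every $\mathbb R^N$ with $N\ge d$, and *rigid* if they do so locally in $\mathbb R^d$.

**Theorem 2.** *W.h.p. the following hold for all $r$ simultaneously.*

*(a) The framework $(G(r),p)$ is rigid if and only if $r\ge\tau_d$.*

*(b) It is globally rigid if and only if $r\ge\tau_{d+1}$. In that case it is universally rigid, and both sequential lateration and the SDP of [9] recover it exactly.*

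*In particular, the sharp constant for both uniqueness and efficient recovery is $(2^{d-1}/(d\omega))^{1/d}$.*

**Adversarial noise.** Suppose that $|Y_{ij}-|p_i-p_j|^2|\le\Delta$ on all edges. Let
$$\mathcal S=\{\Sigma\succeq0:\ \Sigma\mathbf 1=0,\ \ |\Sigma_{ii}+\Sigma_{jj}-2\Sigma_{ij}-Y_{ij}|\le\Delta\text{ on all edges}\}.$$
Let $\Sigma_0$ be the centered Gram matrix of $p$, and $\Sigma_d$ the best rank-$d$ approximation of $\Sigma$. The loss in [9] is $\mathrm{err}(\Sigma)=n^{-2}\|\Sigma_d-\Sigma_0\|_1$, with the entrywise $\ell_1$ norm.

**Theorem 3.** *Let $10\sqrt d(\log n/n)^{1/d}\le r\le1$. W.h.p., for all $\Delta$ and all admissible $Y$:*

*(a) every $\Sigma\in\mathcal S$ has $\mathrm{err}(\Sigma)\le C\Delta/r^4$;*

*(b) every maximizer of the trace on $\mathcal S$ has $\mathrm{err}(\Sigma)\le C\Delta/r^2$.*

Part (a) removes the factor $k^5$. The program in (b) is a form of maximum variance unfolding [18]. Its rate is optimal in the sense of [9]: the configurations $p$ and $(1+\Delta/r^2)^{1/2}p$ fit the same data on $G$.

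**Scope.** Theorem 1 requires Gaussian noise of known variance. The optimality statements concern the information in the measured distances, and do not cover information extracted from an exact cutoff at distance $r$. As usual for convex programs, "polynomial time" means accuracy $\varepsilon$ in time polynomial in the input size and $\log(1/\varepsilon)$.

### 1.3 The idea of Theorem 1

Heuristically, random position errors of size $s$ add about $s^2$ to each squared length. Least squares compensates by shrinking the configuration by a relative amount $(s/r)^2$, which can be far larger than $s$.

We remove this bias to all orders by adding imaginary noise. The total noise is then invariant under multiplication by $e^{\mathrm i\theta}$, so holomorphic functions of it are unbiased. This identity comes from the theory of measurement error [15]. The work lies in showing that the complex solution stays in its domain of holomorphy on a very large network, and that it can be computed.

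### 1.4 Tools

We use Gaussian concentration, Fano's inequality, the matrix van Trees inequality [7], and the following results.

**(T1)** [16] For real symmetric matrices $A_e$ of size at most $n$ and independent standard Gaussians $Z_e$,
$$\mathbb P\Big(\Big\|\sum Z_eA_e\Big\|\ge t\Big)\le2n\exp\Big(-\frac{t^2}{2\|\sum A_e^2\|}\Big).$$

**(T2)** (Korn's inequality [1, 5]; see [6, Theorem 2.5].) Let $U\subset\mathbb R^d$ be a bounded *$c$-John domain*. This means that every point can be joined to a fixed center by a curve whose distance from $\partial U$ is always at least $c$ times the length travelled. Then for every $w\in H^1(U;\mathbb R^d)$ there is a skew matrix $S$ with
$$\int_U|\nabla w-S|^2\le C(c,d)\int_U|\nabla w+\nabla w^T|^2 .$$

**(T3)** Let $X$ be $m\times d$ with $X^TX\asymp mI$. Let $\Sigma=XX^T+W$ be symmetric, with $\|W\|\le\varepsilon m$ and $\varepsilon\le c$. Let $\tilde X$ consist of the top $d$ eigenvectors of $\Sigma$, scaled by the square roots of their eigenvalues. Put $M(\Sigma)=\tilde X(\tilde X^T\tilde X)^{-1}$. Then, for some orthogonal $Q$,
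$$\|M(\Sigma)\|\le Cm^{-1/2},\qquad X^TM(\Sigma)=Q+O(\varepsilon).$$
Indeed, Weyl's inequality gives $\|\tilde X\tilde X^T-XX^T\|\le2\varepsilon m$, and [2, Theorem 1] then gives $\|\tilde X-XQ\|\le C\varepsilon\sqrt m$.

We also need a volume estimate. For $x,y\in\Omega$ and $r\le1/4$,
$$cr^{d-1}\min(|x-y|,r)\le|\Omega\cap(B(x,r)\triangle B(y,r))|\le Cr^{d-1}|x-y|.\tag{1}$$
The upper bound is clear. For the lower bound, $\Omega$ contains an orthant sector of radius $1/2$ at each of its points, which settles the case $|x-y|>2r$. Otherwise put $w=(y-x)/2$. The ray from the midpoint in direction $\theta$ leaves the two balls at distances
$$\sqrt{r^2-|w|^2+(\theta\cdot w)^2}\pm\theta\cdot w .$$
A fixed fraction of the directions in the sector have $|\theta\cdot w|\ge c|w|$. For these, the larger distance is at least $cr$ and the difference is at least $c|w|$. Integration in polar coordinates gives (1).

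## 2. Least squares with imaginary noise

Consider any connected graph with at most $n$ vertices and an oriented edge set $E$. An *edge field* is an element $w\in(\mathbb C^d)^E$, with norms $\|w\|^2=\sum|w_e|^2$ and $\|w\|_\infty=\max|w_e|$.

A configuration $u$ defines the field $u_e=u_i-u_j$ for $e=(i,j)$. These fields form a space $\mathcal G$, which we identify with the centered configurations. The dot product on $\mathbb C^d$ is **bilinear**, while orthogonality refers to the Hermitian inner product.

Fix a real configuration $x$. Let $\mathcal H$ be the orthogonal complement in $\mathcal G$ of $\{Sx:S^T=-S\}$. Let $P$ and $P_{\mathcal G}$ be the orthogonal projections onto $\mathcal H$ and $\mathcal G$. For a parameter $1\le k\le n$, call the framework *regular* if:

- **(R1)** $\|x\|_\infty\le2$ and $\sum_ex_ex_e^T\succeq c|E|I$;
- **(R2)** $\|u\|_\infty\le Ck^{-1/2}\|u\|$ for all $u\in\mathcal G$;
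- **(R3)** $\|Pu\|^2\le C\sum_e|x_e\cdot u_e|^2$ for all $u\in\mathcal G$.

Given complex data $|x_e|^2+\xi_e$, the least-squares equation is $F(y)=0$, where
$$F(y)=P_{\mathcal G}\big[(y_e\cdot y_e-|x_e|^2-\xi_e)\,y_e\big].$$
The map $F$ is computable from the data. It satisfies $F(Ry)=RF(y)$ for every complex matrix $R$ with $R^TR=I$.

For $u\in\mathcal G$ put
$$T_\xi u=P_{\mathcal G}[\xi_eu_e],\qquad N(u)_e=2(x_e\cdot u_e)u_e+(u_e\cdot u_e)(x_e+u_e).$$
Then
$$F(x+u)=P_{\mathcal G}\big[2(x_e\cdot u_e)x_e-\xi_ex_e+N(u)_e\big]-T_\xi u.\tag{2}$$
For $\beta\le1$, the map $N$ is $C\beta$-Lipschitz in $\|\cdot\|$ on $\{\|u\|_\infty\le\beta\}$.

By (R3), the operator $Au=P[2(x_e\cdot u_e)x_e]$ on $\mathcal H$ has $\|A^{-1}\|\le C$. Put $\Lambda\xi=A^{-1}P[\xi_ex_e]$. This is the least-squares solution of $J_xu=\xi$ in $\mathcal H$, and $\|\Lambda\|\le C$.

**Proposition 4.** *Let the framework be regular. Let $\xi=\sigma(Z+\mathrm iZ')$ with $Z,Z'$ independent standard Gaussian vectors, and suppose $\eta=\sigma\sqrt{\log n/k}\le c$. There is a $C\eta$-Lipschitz map $\rho:\mathbb C^E\to\mathcal H$ with $\|\mathbb E\rho(\xi)\|\le\eta\sigma$ such that, with probability at least $1-n^{-20}$, the field $y^*=x+\Lambda\xi+\rho(\xi)$ satisfies*
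$$F(y^*)=0,\qquad\|y^*-x\|_\infty\le C\eta,\qquad\|T_\xi\|\le C\eta.\tag{3}$$

*Proof.* Put $\beta=K\eta$. We first choose $K$ large, and then the upper bound on $\eta$ so that $\beta$ is small. The constants $C$ in this proof do not depend on $K$.

*Step 1: a globally Lipschitz solution.* Let $\pi_1$ and $\pi_2$ be the nearest-point projections onto the convex sets
$$\{u\in\mathcal H:\|u\|_\infty\le\beta\}\qquad\text{and}\qquad\{\xi:\|T_\xi\|\le\beta\}.$$
Both are 1-Lipschitz. Define
$$\Psi(\xi,u)=A^{-1}P\big(T_{\pi_2\xi}\,\pi_1u-N(\pi_1u)\big).$$
Since $\|T_\xi u-T_{\xi'}u'\|\le\|T_\xi\|\|u-u'\|+\|\xi-\xi'\|\|u'\|_\infty$, the map $\Psi$ is $C\beta$-Lipschitz in each variable.

Hence $u=\Lambda\xi+\Psi(\xi,u)$ has a unique solution $u(\xi)$. It is $C$-Lipschitz with $u(0)=0$, and $\rho(\xi)=u(\xi)-\Lambda\xi$ is $C\beta$-Lipschitz.

*Step 2: concentration.* For $\lambda\in\mathbb C$ let $m(\lambda)=\mathbb Eu(\lambda\xi)$. This function is continuous and depends only on $|\lambda|$. For $|\lambda|\le1$, (R2) shows that each $u(\lambda\xi)_e$ is a $C\sigma k^{-1/2}$-Lipschitz function of $(Z,Z')$. So for $K$ large,
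$$\mathbb P\big(\|u(\lambda\xi)-m(\lambda)\|_\infty>\beta/4\big)\le n^{-25}.\tag{4}$$

Let $q_e$ be the projection of the $e$th coordinate vector onto the scalar gradient fields. These form a space of dimension less than $n$, on which $\sum q_eq_e^T=I$. By (R2), $|q_e|^2\le C/k$. As $T_\xi=(\sum\xi_eq_eq_e^T)\otimes I_d$, (T1) gives $\|T_\xi\|\le\beta$ with probability at least $1-n^{-25}$. Also $\|\xi\|\le2\sigma n$ with at least this probability.

*Step 3: the mean is negligible.* Call $t\in[0,1]$ *admissible* if $\|m(\lambda)\|_\infty\le\beta/4$ for all $|\lambda|\le t$. Zero is admissible.

Let $t$ be admissible, and apply (4) on an $n^{-2}$-net of the disc $|\lambda|\le t$. When $\|\xi\|\le2\sigma n$, moving to a net point changes $u(\lambda\xi)$ by at most $C\sigma/n\le\beta/4$. So on an event $\mathcal E_t$ of probability at least $1-n^{-20}$,
$$\|T_\xi\|\le\beta,\qquad\|u(\lambda\xi)\|_\infty\le3\beta/4\quad\text{for all }|\lambda|\le t.$$

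On $\mathcal E_t$ both projections act as the identity. Thus $u=u(\lambda\xi)$ solves the polynomial equation
$$u=\lambda\Lambda\xi+A^{-1}P(\lambda T_\xi u-N(u)).$$
The $u$-derivative of the right side has norm at most $C\beta<1$. By the implicit function theorem, the continuous function $\lambda\mapsto u(\lambda\xi)$ is holomorphic in $|\lambda|<t$. Therefore
$$\bar u:=\frac1{2\pi}\int_0^{2\pi}u(te^{\mathrm i\theta}\xi)\,d\theta=0\quad\text{on }\mathcal E_t .$$

We always have $\|\bar u\|\le C\beta\|\xi\|$, because the linear part averages to zero. Also $\mathbb E\bar u=m(t)$. By Cauchy–Schwarz,
$$\|m(t)\|\le C\beta\,\mathbb E[\|\xi\|;\mathcal E_t^c]\le C\beta\sigma n^{-9}.$$
Since $\sigma\le\sqrt n$, this is strictly less than $\beta/4$. By continuity, the largest admissible $t$ is $1$. In particular $\|\mathbb E\rho\|=\|m(1)\|\le\eta\sigma$.

*Step 4: the full equation.* On $\mathcal E_1$, (2) gives $PF(y^*)=0$. So $F(y^*)=Sx$ for some complex skew $S$. Since $\bar Sy^*\in\mathcal G$ and $y_e^*\cdot\bar Sy_e^*=0$, we have $\sum_eF(y^*)_e\cdot\bar Sy^*_e=0$. Using (R1),
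$$\|Sx\|^2=-\sum_eSx_e\cdot\bar Su_e\le C\beta\|Sx\|^2.$$
Hence $F(y^*)=0$. ∎

The next lemma computes $y^*$ from rough edge vectors, which need not come from a configuration.

**Lemma 5.** *Assume the framework is regular, (3) holds, and $C\eta\le\delta\le c$. Suppose we are given a real edge field $v$ with $\|v-Qx\|_\infty\le\delta$ for some unknown real orthogonal $Q$. Then we can compute in polynomial time a field $y=Ry^*$ with $R^TR=I$. For some real orthogonal $Q'$, it satisfies*
$$\|\operatorname{Re}y-Q'x\|_\infty\le C(\eta+\delta^2).$$

*Proof.* Replacing $x,y^*$ by $Qx,Qy^*$, assume $Q=I$. The matrix $M=|E|^{-1}\sum y_e^*v_e^T$ is within $C\delta$ of the well-conditioned positive matrix $|E|^{-1}\sum x_ex_e^T$. Using the principal square root, put $R=(M^TM)^{1/2}M^{-1}$. Then $R^TR=I$, $R=I+O(\delta)$, and $RM$ is symmetric. For a suitable constant $C_0$, the field $Ry^*$ therefore lies in the known convex set
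$$\mathcal K=\Big\{y\in\mathcal G:\ \|y-v\|_\infty\le C_0\delta,\ \ \sum_e y_ev_e^T\text{ is symmetric}\Big\}.$$

Let $y,y'\in\mathcal K$ and $w=y-y'$. For every skew $S$ we have $w\perp Sv$, so $|\langle w,Sx\rangle|\le C\delta\|w\|\|Sx\|$ by (R1). Thus $\|Pw\|\ge\|w\|/2$. By (2) and (R3),
$$\operatorname{Re}\langle F(y)-F(y'),w\rangle\ge2\sum_e|x_e\cdot w_e|^2-C\delta\|w\|^2\ge c\|w\|^2.$$
Also $\|F(y)-F(y')\|\le C\|w\|$.

For a small constant $\gamma$, the map $y\mapsto\operatorname{Proj}_{\mathcal K}(y-\gamma F(y))$ is therefore a contraction of $\mathcal K$ with ratio $1-c$. Its fixed point is $Ry^*$, and each iteration is a convex program.

Finally, $(\operatorname{Re}R)^T\operatorname{Re}R=I+(\operatorname{Im}R)^T\operatorname{Im}R=I+O(\delta^2)$. So $\operatorname{Re}R$ is within $C\delta^2$ of an orthogonal matrix, and (3) gives the last claim. ∎

## 3. A chain of regular subgraphs

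Assume the hypotheses of Theorem 1, and let $x\in\mathcal X$. In this section and in §4.1 we rescale lengths so that the range is $1$. Then $\Omega=[-L,L]^d$, the density of points is $k$, and $s=\sigma/\sqrt k$. The value of $\eta$ is unchanged and agrees with Proposition 4.

### 3.1 Cliques computed from the graph

Let $\nu(i,j)$ be $k^{-1}$ times the size of the symmetric difference of the closed neighborhoods of $i$ and $j$. Fix a small constant $\gamma$. By (1) and Chernoff's bound, if $k\ge C\log n$, then w.h.p. for all $i,j$,
$$c_1\min(|p_i-p_j|,1)-\gamma\le\nu(i,j)\le C_1|p_i-p_j|+\gamma,$$
where $c_1\le1\le C_1$.

Call $i,j$ *$\beta$-close* if $\nu(i,j)\le c_1\beta/2$, and put $\kappa=c_1/(4C_1)$. For $4\gamma/c_1\le\beta<1$,
$$|p_i-p_j|\le\kappa\beta\ \Longrightarrow\ i,j\text{ are $\beta$-close}\ \Longrightarrow\ |p_i-p_j|\le\beta.$$

Set $\ell=\kappa/14$, $h=\kappa\ell/3$ and $\gamma=c_1h/8$. From $G$ we compute:

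- a maximal set $\mathcal A$ of vertices, no two of which are $(h/2)$-close;
- the graph $H$ on $\mathcal A$ that joins $\ell$-close pairs;
- for each $a\in\mathcal A$, the set $K_a$ of vertices that are $\frac12$-close to $a$.

For the analysis, partition $\Omega$ into congruent cubic cells of diameter between $h/4$ and $h/2$. W.h.p. each cell contains between $ck$ and $Ck$ points.

The centers $p_a$ are then $c$-separated and $h$-dense in $\Omega$. Centers within $3h$ are adjacent in $H$, so following a line segment gives
$$\operatorname{dist}_H(a,b)\le|p_a-p_b|/h+1.\tag{5}$$
Each $K_a$ is a clique containing all points within $7\ell$ of $p_a$. Each vertex lies in at least one and at most $C$ of these cliques.

Call a clique $D$ *fat* if $\sum_{e\subset D}x_ex_e^T\succeq ck^2I$. A fat clique has $|D|\asymp k$, and its centered position matrix has $X^TX\asymp kI$.

If $|p_a-p_b|\le6\ell$, including the case $a=b$, then $K_a\cap K_b$ is fat. Indeed, it contains all points in a block of $3^d$ cells. In every direction, two opposite corner cells of the block are separated by at least the side of a cell. Moving points by at most $\sqrt\eta$ preserves half of this separation.

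Fix a root $o\in\mathcal A$, and let $\mathcal A_t$ be the ball of radius $t$ about $o$ in $H$. Let $t_*\le CL$ be the first radius with $\mathcal A_{t_*}=\mathcal A$. Let $G_t$ be the union of the complete graphs on $K_a$ for $a\in\mathcal A_t$. These graphs are connected and do not depend on the noise.

### 3.2 Regularity

**Lemma 6.** *The frameworks $(G_t,x)$ for $0\le t\le t_*$, and $(G,x)$, are regular with constants depending only on $d$. On $G$ we also have*
$$\max_{i,j}|u_i-u_j|\le Ck^{-1/2}\|u\|,\tag{6}$$
*where the maximum is over all pairs of vertices.*

*Proof.* For $G_t$, (R1) follows from fatness and bounded overlap. Property (R2) holds because every edge lies in a clique of size at least $ck$. It suffices to prove (R3) for real $u$.

*One clique.* Put $E_a=\sum_{e\subset K_a}(x_e\cdot u_e)^2$. Let $\alpha_a(z)=S_az+b_a$, with $S_a$ skew, be the least-squares fit to $u$ on $K_a$. Let $V$ be the matrix of residuals and $X$ the centered position matrix. Then $V$ is centered and $X^TV$ is symmetric.

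Double centering the matrix $((x_i-x_j)\cdot(u_i-u_j))_{ij}$ gives $-(XV^T+VX^T)$. Hence
$$2E_a\ge\|XV^T+VX^T\|_F^2=2\|XV^T\|_F^2+2\|X^TV\|_F^2\ge ck\sum_{i\in K_a}|u_i-\alpha_a(x_i)|^2.\tag{7}$$
If $|p_a-p_b|\le6\ell$, fatness of $K_a\cap K_b$ then gives
$$|S_a-S_b|^2+\sup_{B(p_a,1)}|\alpha_a-\alpha_b|^2\le Ck^{-2}(E_a+E_b).\tag{8}$$

*A John domain.* We claim that $U=\bigcup_{a\in\mathcal A_t}B(p_a,2\ell)$, with open balls, is $c$-John.

Given $a\in\mathcal A_t$, choose a walk $a=a_0,\dots,a_t=o$ in $H$, with pauses allowed. Then $a_j\in\mathcal A_{t-j}$. By (5) and $h$-density, $U$ contains all points of $\Omega$ within $(j-2)h$ of $p_{a_j}$.

Let $g:[0,t]\to\Omega$ interpolate the points $p_{a_j}$ linearly. It is $\ell$-Lipschitz. For some constant $c_2>0$, the set $U$ contains both $B(g(\tau),\ell)$ and $\Omega\cap B(g(\tau),c_2(1+\tau))$.

Push the curve inward by setting $\tilde g(\tau)=(1-\varepsilon\tau/L)g(\tau)$, for a small constant $\varepsilon$. This point is within $\varepsilon\sqrt d\,\tau$ of $g(\tau)$, and at distance at least $\varepsilon\tau$ from $\partial\Omega$. Use the first ball for $\tau\le1$ and the second for $\tau\ge1$. We obtain $B(\tilde g(\tau),c(1+\tau))\subset U$.

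The curve $\tilde g$ is $C$-Lipschitz, starts at $p_a$, and ends at a point independent of $a$. Preceding it by a radial segment of $B(p_a,2\ell)$ proves the claim.

*Gluing.* On $U$ define
$$\psi_a(z)=(3\ell-|z-p_a|)_+,\qquad w=\frac{\sum\psi_a\alpha_a}{\sum\psi_a},$$
with sums over $\mathcal A_t$. The denominator is at least $\ell$. By (8), on $B(p_a,2\ell)$ we have
$$|\nabla w-S_a|^2\le Ck^{-2}\sum_{b\in\mathcal A_t:\,|p_b-p_a|\le5\ell}E_b.$$
As each $S_a$ is skew, (T2) yields a single skew $S$ with $\sum_a|S_a-S|^2\le Ck^{-2}\sum_aE_a$. Together with (7), this gives
$$\|u-Sx\|^2\le C\sum_a\Big(k\sum_{i\in K_a}|u_i-\alpha_a(x_i)|^2+k^2|S_a-S|^2\Big)\le C\sum_aE_a.$$
Bounded overlap now gives (R3).

*The full graph.* Let $m_B$ be the mean of $u$ on a cell $B$, and put
$$\Phi(u)=k\sum_B\sum_{p_i\in B}|u_i-m_B|^2+k^2\sum_{B\sim B'}|m_B-m_{B'}|^2 .$$
The points of two adjacent cells lie in a common $K_a$. The endpoints of an edge of $G$ lie in cells at bounded grid distance. These two facts give
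$$c\|u\|_G^2\le\Phi(u)\le C\|u\|_{G_{t_*}}^2.$$
Applied to $u-Sx$, this transfers (R3) to $G$. Property (R1) transfers because both graphs have $\asymp nk$ edges.

In a cubic grid of dimension $d\ge2$ with at most $n$ sites, all effective resistances are at most $C\log n$. Thus $|u_i-u_j|^2\le C(k^{-1}+k^{-2}\log n)\Phi(u)$. This proves (6), and hence (R2). ∎

## 4. Proof of Theorem 1

### 4.1 The estimator

Draw an independent standard Gaussian $Z'_e$ for each edge. Apply Proposition 4 to the data $Y+\mathrm i\sigma Z'$ on each $G_t$ and on $G$. With probability at least $1-n^{-18}$, (3) holds on all of these graphs.

**Local charts.** The arrays $Y^\pm=Y\pm\sigma Z'$ are independent. On $K_a$, give them zero diagonal and double center $-Y^\pm/2$. This produces $\Sigma^\pm=XX^T+W^\pm$, where $X$ is the centered position matrix. By (T1), $\|W^+\|\le C\eta k$ with probability at least $1-n^{-20}$. Compute
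$$\Sigma^-M(\Sigma^+)=X\big(X^TM(\Sigma^+)\big)+W^-M(\Sigma^+).$$
By (T3), the first term is $X(Q+O(\eta))$. Given $Y^+$, each entry of the second term is a centered Gaussian of variance at most $C\sigma^2/k$. So with probability at least $1-n^{-18}$, every clique has a chart that is accurate to $C\eta$ at every point, up to an isometry.

**Growth.** Fix a small constant $\delta$. The chart of $K_o$ is a valid input to Lemma 5 on $G_0$.

Suppose that the lemma has produced $y$ on $G_t$. For each $b\in\mathcal A_{t+1}\setminus\mathcal A_t$, choose an $H$-neighbor $a\in\mathcal A_t$. Apply to the chart of $K_b$ the orthogonal map that best fits its edge vectors to $\operatorname{Re}y$ on $K_a\cap K_b$, in least squares. Define $v$ to be $\operatorname{Re}y$ on old edges, and take it from an aligned chart on each new edge. Since the overlaps are fat,
$$\|v-Q'x\|_\infty\le C(\eta+\delta^2)\le\delta,$$
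provided that first $\delta$ and then $\eta$ are small enough.

So Lemma 5 applies on $G_{t+1}$ with the same $\delta$, and errors do not accumulate.

The endpoints of every edge of $G$ are joined by a path of bounded length in $G_{t_*}$. The configuration $\operatorname{Re}y$ obtained on $G_{t_*}$ is therefore a valid input on $G$. A final application of Lemma 5 gives a centered configuration $y=Ry^*$, where $y^*$ is the solution on $G$.

**Output.** Put $\Sigma_{ij}=\operatorname{Re}(y_i\cdot y_j)$, which does not depend on $R$. Return the rows $\hat x_i$ of $\Sigma M(\Sigma)$. This is classical scaling applied to $\Sigma$.

### 4.2 The upper bound

Center $x$, and write $y^*=x+u$ with $u=\Lambda\xi+\rho(\xi)$. By (6), Proposition 4 and Gaussian concentration,
$$\mathbb E|(\Lambda\xi)_i|^2\le Cs^2,\qquad\mathbb E|\rho_i|^2\le C\eta^2s^2,\qquad\max_i|u_i|\le Cs\sqrt{\log n},\tag{9}$$
the last with probability at least $1-n^{-18}$. Let $\mathcal E$ be the intersection of the events used so far.

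Return to the original units, in which (9) has the same form. W.h.p. the empirical covariance of every $x\in\mathcal X$ is $\asymp I$. So the coefficient vector of any affine map $\alpha$ has norm $\asymp|\alpha(x)|_2$.

Write $u=u'+\mathrm iu''$ and $x'=x+u'$. Then $\Sigma_{ij}=x_i'\cdot x_j'-u_i''\cdot u_j''$. Apply (T3) with $\varepsilon=|u|_2^2$. On $\mathcal E$, for some orthogonal $Q$,
$$|\hat x_i-Qx_i'|\le C|u|_2^2+C|u_i|\,|u|_2\le C\eta|u|_2.$$
With (9), this proves the bound on $D_\infty$.

By (R3), $\ker J_x$ consists of the infinitesimal motions $(Sx_i+b)_i$ with $S$ skew. Let $\Pi_x$ be the orthogonal projection of $(\mathbb R^d)^n$ onto $(\ker J_x)^\perp$. Then $u'=\Pi_xu'+Sx$ with $|S|\le C|u|_2$. It follows that $|e^{-S}x'-x-\Pi_xu'|_2\le C|u|_2^2$, and hence on $\mathcal E$,
$$D_2(\hat x,x)\le|\Pi_xu'|_2+C\eta|u|_2.$$
The linear part of $u'$ is a least-squares solution of $J_xv=\sigma Z$, so its projection is $\sigma J_x^+Z$. By (9), $\mathrm{CR}(x)\le Cs^2$ and
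$$\mathbb E[D_2^2;\mathcal E]^{1/2}\le\mathrm{CR}(x)^{1/2}+C\eta s.$$
Also $\operatorname{Tr}(J_x^TJ_x)^+\ge(\operatorname{rank}J_x)^2/\operatorname{Tr}(J_x^TJ_x)\ge cn/(kr^2)$. Thus $\mathrm{CR}(x)\asymp s^2$.

It remains to compare $\mathrm{CR}(x)$ with $\mathrm{CR}(p)$. Let $\mathcal H_p$ be the space of real centered configurations in $\mathcal H$ for the framework $(G,p)$. Let $I_x$ be the Fisher information form $\sigma^{-2}J_x^TJ_x$ restricted to $\mathcal H_p$. By (R3),
$$r\|v\|\le C\|J_pv\|\qquad(v\in\mathcal H_p).\tag{10}$$
Hence $\|(J_x-J_p)v\|\le C\sqrt\eta\|J_pv\|$, so $I_x$ and $I_p$ agree within a factor $1+O(\sqrt\eta)$. In particular $\mathcal H_p$ is a complement of $\ker J_x$, and $n\,\mathrm{CR}(x)=\operatorname{Tr}(\Pi_xI_x^{-1})$.

Finally, $\|\Pi_x-\Pi_p\|\le C\sqrt\eta$, and $\operatorname{Tr}I_p^{-1}\le Cns^2$ by (9). Therefore $\mathrm{CR}(x)=(1+O(\sqrt\eta))\mathrm{CR}(p)$. This proves (a).

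### 4.3 The lower bounds

Take $x=p+\theta$ with the prior $\theta\sim N(0,\eta^{-1/2}I_p^{-1})$ on $\mathcal H_p$. By (9), $\mathbb E|\theta_i|^2\le C\eta^{-1/2}s^2$. Hence $\mathbb P(x\notin\mathcal X)\le n^{-c/\sqrt\eta}$.

Since $J_x$ is linear in $x$, (10) gives $\mathbb EI_x\preceq(1+C\eta^{3/2})I_p$. The prior has information $\sqrt\eta\,I_p$. The van Trees inequality bounds the mean squared error matrix below by the inverse of the sum of these two informations. So every estimator $\hat t$ satisfies
$$\mathbb E|\hat t-\Pi_p\theta|_2^2\ge(1-C\sqrt\eta)\,\mathrm{CR}(p).\tag{11}$$

Let $\hat x$ be any estimator and put $b=\sqrt\eta\,r$. If $D_2(\hat x,p)>2b$, replace $\hat x$ by $p$, which does not increase its loss on $\mathcal X$. Align $\hat x$ optimally with $p$, and put $\hat t=\Pi_p(\hat x-p)$. Since $|\hat t|_2\le2b$, the event $x\notin\mathcal X$ contributes at most $Cb^2n^{-c/\sqrt\eta}\le\sqrt\eta\,s^2$ to (11).

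For $x\in\mathcal X$, let $g$ attain $D=D_2(\hat x,x)\le3b$. The triangle inequality gives $|gx-x|_2\le\varepsilon:=2D+2|\theta|_2$. So $g$ is within $C\varepsilon$ of the identity, and $gx-x$ is an infinitesimal motion of $p$ up to an error $C\varepsilon^2$ in $|\cdot|_2$. Hence
$$|\hat t-\Pi_p\theta|_2\le D+C\varepsilon^2\le(1+C\sqrt\eta)D+C|\theta|_2^2.$$
We have $(\mathbb E|\theta|_2^4)^{1/2}\le C\eta^{-1/2}s^2\le C\sqrt\eta\,s$. The first bound in (b) now follows from (11).

For the second bound, consider the $n$ configurations obtained by moving one point of $p$ a distance $b'=c_3s\sqrt{\log n}$. They lie in $\mathcal X$, and their pairwise Kullback–Leibler divergences are at most $Cc_3^2\log n$. They are $cb'$-separated in $D_\infty$, because an isometry that moves $n-2$ of the points by at most $\varepsilon$ moves every point of $[-1,1]^d$ by at most $C\varepsilon$. Fano's inequality with $c_3$ small completes the proof. ∎

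## 5. Proof of Theorem 2

An *$m$-ordering* of a graph begins with an $m$-clique, and every later vertex has at least $m$ earlier neighbors. We prove that, for fixed $m\ge1$, **the graph $G(\tau_m)$ has an $m$-ordering w.h.p.**

This suffices, by standard facts about generic points [4, 19].

- A $d$-ordering gives infinitesimal rigidity, while a vertex of degree less than $d$ can move continuously.
- Distances to $d+1$ affinely independent points determine a point of their affine span, in any ambient dimension. So a $(d+1)$-ordering gives recovery by lateration and universal rigidity, and hence exactness of the SDP.
- A vertex of degree at most $d$ can be reflected in a hyperplane through its neighbors, which rules out global rigidity.

The use of a fine grid, with a separate count of small clusters, follows Penrose's approach to connectivity [13].

**Step 1: a radius just below $\tau_m$.** Put
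$$V(x)=|B(x,r)\cap\Omega|,\qquad q(t)=\mathbb P(\mathrm{Poisson}(t)<m),\qquad\mu(r)=n\int_\Omega q(nV(x))\,dx.$$
Points within $r$ of exactly $j$ facets occupy volume $O(r^j)$ and have $V\ge2^{-j}\omega r^d$. Equality holds asymptotically for those within $r/\log n$ of these facets. For $nr^d=\alpha\log n$, it follows that
$$\frac{\log\mu}{\log n}\to\max_{0\le j\le d}\big(1-j/d-2^{-j}\omega\alpha\big).$$
The right side is strictly decreasing in $\alpha$ and vanishes at $\alpha_*=2^{d-1}/(d\omega)$. From now on define $r$ by $\mu(r)=\log\log n$, so that $nr^d\sim\alpha_*\log n$.

Consider one or two disjoint sets of volume $O(\log n/n)$. By the multinomial formula, the probabilities of bounded point counts in them are uniformly $1+o(1)$ times those for independent Poisson counts. We also use $q(t)\le Ce^{-t/2}$, and $q(t-a)\le e^aq(t)$ for $0\le a\le t$.

If $V(x)\le V(y)$ and $|x-y|\le2r$, then (1) gives
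$$|\Omega\cap B(y,r)\setminus B(x,r)|\ge cr^{d-1}|x-y|.$$
So the expected number of pairs within $2r$ that both have degree less than $m$ is at most
$$Cn^2\iint q(nV(x))\,e^{-cnr^{d-1}|x-y|}\,dy\,dx\le C\mu\,(nr^d)^{1-d}=o(1).\tag{12}$$
The number of vertices of degree less than $m$ therefore has mean $(1+o(1))\mu$ and second factorial moment at most $(1+o(1))\mu^2$. By Chebyshev's inequality, $\tau_m>r$ w.h.p. With the first moment at $\alpha>\alpha_*$, this also recovers Penrose's law $n\tau_m^d/\log n\to\alpha_*$ in probability.

**Step 2: there is little empty space.** Fix a large constant $K$ and put $\delta=1/K$. Below, $C$ does not depend on $K$. Partition $\Omega$ into congruent closed cubic cells of diameter between $\delta r/2$ and $\delta r$. Call a cell *full* if it contains at least $m$ points.

Extend the pattern of full cells to $\mathbb R^d$ by reflections in the facets. The corresponding folding map $\pi:\mathbb R^d\to\Omega$ is 1-Lipschitz. Let $\mathcal Z$ be the complement of the union of the full cells. We claim that w.h.p.
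$$|\mathcal Z\cap B(z,2Kr)|\le(\omega+\delta)r^d\quad\text{for all }z.\tag{13}$$

By symmetry take $z\in\Omega$, and enclose the ball in a cube of boundedly many cells centered at the cell of $z$. At most $n^{1-j/d+o(1)}$ such cubes cross exactly $j$ facets. On each of them, $\pi$ is at most $2^j$-to-one.

A violation therefore gives a bounded set of non-full cells in $\Omega$ of total volume at least $2^{-j}(\omega+\delta)r^d$. There are boundedly many choices per cube, and each has probability at most $n^{-2^{-j}(\omega+\delta)\alpha_*+o(1)}$. Since $2^{-j}\omega\alpha_*\ge1-j/d$, a union bound proves (13).

**Step 3: the remaining vertices form tiny clusters.** In this step measure lengths in units of $r$. Put $\lambda=1-2\delta$. Link two points outside $\mathcal Z$ if their distance is at most $\lambda$, and consider the resulting connected classes. Each class is a union of full cells.

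Let $a,b$ be independent and uniform in a ball $B$ of radius $K$. Each point $(1-t)a+tb$ has density at most $2^d/|B|$. By (13), the expected length of $[a,b]\cap\mathcal Z$ is at most $CK^{1-d}\le C\delta$. If this length is at most $\lambda$ and $a,b\notin\mathcal Z$, then $a$ and $b$ are in the same class.

So one class covers a fraction $1-C\delta$ of $B$. Balls with nearby centers overlap in most of their volume, so this is the same class $\Gamma$ for every $B$.

Start with $m$ sample points in a cell of $\pi(\Gamma)$. Repeatedly add any vertex that has at least $m$ neighbors in $G(r)$ already added. This adds all sample points in the cells of $\pi(\Gamma)$, and then all those within $\lambda$ of $\Gamma$. Call the vertices that are never added *leftovers*.

Let $x$ be a leftover. For a uniformly random direction, let $T>\lambda$ be the distance from $x$ to the first point of $\Gamma$ on that ray. Since $\Gamma$ covers most of $B(x,K)$, we have $\mathbb P(T>K)\le C\delta$.

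When $T\le K$, the part of the ray at distances in $[T-\lambda,T)$ lies in $\mathcal Z$, since any other point there would belong to $\Gamma$. For $d\ge2$ we have $T^d-(T-\lambda)^d\ge\lambda^d+d\lambda^{d-1}(T-\lambda)$. Integration in polar coordinates and (13) give
$$\omega+\delta\ge\omega\,\mathbb E\big[\lambda^d+d\lambda^{d-1}(T-\lambda);\,T\le K\big].$$
Thus $\mathbb E[T-\lambda;T\le K]\le C\delta$. It follows that
$$|B(x,1)\setminus\mathcal Z|\le C\delta,\qquad\operatorname{dist}(x,\Gamma)\le2.\tag{14}$$

If $x,y$ are leftovers with $|x-y|\le K$, then (13) and (14) give $|B(x,1)\cup B(y,1)|\le\omega+C\delta$. This forces $|x-y|\le C\delta$. So the leftovers form clusters of diameter at most $C\delta$, at mutual distances greater than $K$.

**Step 4: the clusters are single points.** Return to the original units. Suppose that a cluster has diameter $t>0$, attained by $x,y$ with $V(x)\le V(y)$. The disjoint sets $B(x,r)\setminus\overline{B(x,t)}$ and $B(y,r)\setminus B(x,r)$ contain no leftovers. Since $x$ and $y$ were never added, each set contains fewer than $m$ sample points.

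For given $x,y$ at distance $t\le C\delta r$, this has probability at most
$$Cq(nV(x))\exp(n\omega t^d-cnr^{d-1}t).$$
For $\delta$ small, the negative term in the exponent absorbs the positive one. By (12), w.h.p. no such pair exists.

By (14), the $m$ nearest neighbors of a leftover lie within $3r$ of it, so none of them is a leftover. In $G(\tau_m)\supset G(r)$, every vertex is adjacent to its $m$ nearest neighbors. Appending the leftovers therefore completes an $m$-ordering. ∎

## 6. Proof of Theorem 3

Partition $\Omega$ into cells of side $a=1/\lceil9\sqrt d/r\rceil$. Since $na^d\ge(1+c)\log n$, w.h.p. every cell contains a sample point.

Given $z\in\Omega$, take a block of $3^d$ cells containing it. For every vector $\theta$, two opposite corner cells contain points with $\theta\cdot(p_i-p_j)\ge a\|\theta\|_1$. So the convex hull of the differences of sample points in the block contains $[-a,a]^d$. Adding such a combination to a sample point in the cell of $z$, we obtain
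$$z=\sum_i\lambda_ip_i,\qquad\sum_i\lambda_i=1,\qquad\sum_i|\lambda_i|\le3,\tag{15}$$
using only points within $r/3$ of $z$.

Let $\Sigma\in\mathcal S$ be the Gram matrix of vectors $f_1,\dots,f_n$. If the coefficients $b_i$ sum to zero, then $|\sum b_if_i|^2=-\frac12\sum b_ib_j|f_i-f_j|^2$, and likewise for $p$. If in addition $b$ is supported on a clique, it follows that
$$\Big|\,\big|\textstyle\sum b_if_i\big|^2-\big|\sum b_ip_i\big|^2\Big|\le\|b\|_1^2\,\Delta.\tag{16}$$

Fix $i\ne j$, and put $\ell=|p_i-p_j|$ and $m=\lceil6\ell/r\rceil$. Divide the segment from $p_i$ to $p_j$ into equal parts at points $z_0,\dots,z_m$. Represent each $z_t$ by (15), using the trivial representations at the two ends. Let $w_t$ be the same combination of the vectors $f$, and put $g_t=w_t-w_{t-1}$.

Any three consecutive representations are supported on one clique. So (16) gives
$$\big||g_t|^2-\ell^2/m^2\big|\le36\Delta,\qquad|g_{t+1}-g_t|^2\le144\Delta.$$
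In particular $|g_t-g_{t'}|^2\le144(t-t')^2\Delta$. Now use $m\le C/r$ and the identity
$$|f_j-f_i|^2=m\sum_t|g_t|^2-\sum_{t<t'}|g_t-g_{t'}|^2 .$$
For $\delta_{ij}=|f_i-f_j|^2-|p_i-p_j|^2$, we obtain
$$-C\Delta/r^4\le\delta_{ij}\le C\Delta/r^2\qquad\text{for all }i,j.\tag{17}$$

Put $\varepsilon=n^{-2}\sum|\delta_{ij}|$. By (17), $\varepsilon\le C\Delta/r^4$ for every $\Sigma\in\mathcal S$.

We have $\sum\delta_{ij}=2n\operatorname{Tr}(\Sigma-\Sigma_0)$. For a trace maximizer this is nonnegative, because $\Sigma_0\in\mathcal S$. In that case $\varepsilon\le2n^{-2}\sum(\delta_{ij})_+\le C\Delta/r^2$.

It remains to show that $\mathrm{err}(\Sigma)\le C\varepsilon$. Double centering gives $\|\Sigma-\Sigma_0\|_1\le2n^2\varepsilon$. Let $P_0$ be the orthogonal projection onto the range of $\Sigma_0$. W.h.p. its entries are $O(1/n)$, since the sample covariance is $\asymp I$. Hence
$$\operatorname{Tr}(\Sigma-\Sigma_d)\le\operatorname{Tr}\big((I-P_0)\Sigma\big)=\operatorname{Tr}\big((I-P_0)(\Sigma-\Sigma_0)\big)\le Cn\varepsilon.$$
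As $\Sigma-\Sigma_d\succeq0$, we conclude that $\|\Sigma-\Sigma_d\|_1\le n\operatorname{Tr}(\Sigma-\Sigma_d)\le Cn^2\varepsilon$. The triangle inequality finishes the proof. ∎

## References

1. G. Acosta, R. Durán, M. Muschietti, Solutions of the divergence operator on John domains, *Adv. Math.* 206 (2006).
2. E. Arias-Castro, A. Javanmard, B. Pelletier, Perturbation bounds for Procrustes, classical scaling, and trilateration, with applications to manifold learning, *JMLR* 21 (2020).
3. E. Arias-Castro, S. Vishwanath, Stability of sequential lateration and of stress minimization in the presence of noise, arXiv:2310.10900.
4. J. Aspnes et al., A theory of network localization, *IEEE Trans. Mobile Comput.* 5 (2006).
5. L. Diening, M. Růžička, K. Schumacher, A decomposition technique for John domains, *Ann. Acad. Sci. Fenn. Math.* 35 (2010).
6. M. Friedrich, A Korn-type inequality in SBD for functions with small jump sets, arXiv:1505.00565.
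7. R. Gill, B. Levit, Applications of the van Trees inequality: a Bayesian Cramér–Rao bound, *Bernoulli* 1 (1995).
8. B. Jackson, T. Jordán, Connected rigidity matroids and unique realizations of graphs, *J. Combin. Theory B* 94 (2005).
9. A. Javanmard, A. Montanari, Localization from incomplete noisy distance measurements, *Found. Comput. Math.* 13 (2013); arXiv:1103.1417.
10. A. Lew, E. Nevo, Y. Peled, O. Raz, Sharp threshold for rigidity of random graphs, *Bull. London Math. Soc.* 55 (2023).
11. S. Oh, A. Karbasi, A. Montanari, Sensor network localization from local connectivity: performance analysis for the MDS-MAP algorithm, *IEEE ITW* (2010).
12. N. Patwari et al., Locating the nodes: cooperative localization in wireless sensor networks, *IEEE Signal Process. Mag.* 22 (2005).
13. M. Penrose, *Random Geometric Graphs*, Oxford University Press, 2003.
14. D. Shamsi, N. Taheri, Z. Zhu, Y. Ye, On sensor network localization using SDP relaxation, arXiv:1010.2262.
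15. L. Stefanski, J. Cook, Simulation-extrapolation: the measurement error jackknife, *JASA* 90 (1995).
16. J. Tropp, User-friendly tail bounds for sums of random matrices, *Found. Comput. Math.* 12 (2012).
17. S. Villányi, Every $d(d+1)$-connected graph is globally rigid in $\mathbb R^d$, *J. Combin. Theory B* (2025).
18. K. Weinberger, L. Saul, An introduction to nonlinear dimensionality reduction by maximum variance unfolding, *AAAI* (2006).
19. Z. Zhu, A. M.-C. So, Y. Ye, Universal rigidity and edge sparsification for sensor network localization, *SIAM J. Optim.* 20 (2010).
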